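\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb, stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\DLO}{DLO}
\DeclareMathOperator{\RCF}{RCF}
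\numberwithin{equation}{section}

\begin{document}

\title{Definable Closure for Imaginaries in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^R$ be the randomization of a complete first order or continuous theory $T$. We show that every imaginary of $T^R$ is interdefinable with a compact set of random imaginaries of $T$. This gives necessary and sufficient conditions for an imaginary to be definable over a set of imaginaries, and determines exactly when $T^R$ has weak elimination of imaginaries.
\end{abstract}

\maketitle

\section{Introduction}

To randomize a structure $\cu M$ is to replace its elements by $\cu M$-valued random variables on an atomless probability space. The construction is due to Keisler [Ke]. Ben Yaacov and Keisler [BK] recast it in continuous logic, and Ben Yaacov [Be2] extended it to metric structures. It assigns to each complete theory $T$ a complete continuous theory $T^R$, whose two home sorts consist of random elements and of events.

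Andrews, Goldbring, and Keisler [AGK1] computed definable closure in the home sorts when $T$ is first order. A random element is definable over a set $A$ of random elements exactly when it is a limit of elements that are first order definable over $A$, and algebraic closure agrees with definable closure. Here we compute both closures when the element and the parameters are arbitrary imaginaries of $T^R$, and $T$ is any complete first order or continuous theory. Imaginaries are taken in the sense of continuous logic, so hyperimaginaries are covered as well.

There are two evident ways to produce an imaginary of $T^R$. One can choose an imaginary of $T$ at random; we call the result a \emph{random imaginary}. One can also form the code of a compact set, such as an unordered pair $\{\sa E,\neg\sa E\}$ of events. Our main result is that these two operations produce everything.

In Theorem \ref{t-core}, we show that every imaginary $e$ of $T^R$ has a \emph{core}, that is, a random imaginary $\bo u$ such that
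$$e\in\dcl(\bo u)\quad\mbox{and}\quad \bo u\in\acl(e).$$
It follows that $\acl(e)=\dcl(\bo u)$, and that $e$ is interdefinable with the compact orbit of $\bo u$ over $e$.

In Theorem \ref{t-dcl}, we show that $e'$ is definable over $e$ if and only if some Borel function of $T$, applied pointwise, maps the orbit attached to $e$ into the orbit attached to $e'$. When both orbits are single points of the home sort, this reduces to the characterization in [AGK1]. Corollary \ref{c-galois} classifies the imaginaries with a given core by compact groups.

In Section 4 we ask when a core can be found in the home sorts. For first order $T$, we prove that $T^R$ has weak elimination of imaginaries if and only if $T$ has a definable element and eliminates both imaginaries and hyperimaginaries. There are similar criteria for finitary imaginaries and for codes of formulas. These answer Question 8.2.4 of [AGK2], which asks whether elimination of imaginaries in $T$ implies elimination of finitary imaginaries, or of some other natural family, in $T^R$.

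Weak elimination of imaginaries is known for atomless probability algebras, which is the case where $T$ is the theory of two named points; see [BH]. That proof uses stability and canonical bases, and ours uses convexity instead. The convex structure of type spaces is the basis of affine logic, which was introduced by Bagheri and developed in [BIT]. Types over sets of home sort parameters in $T^R$ are shown to be Lascar types in [Be2], and this is generalized in [BI]. Those results describe the imaginaries that are algebraic over home sort parameters, but not the imaginaries of $T^R$ in general.

\section{Preliminaries}

Background on continuous logic can be found in [BBHU] and [BU]. A first order theory is regarded as a continuous theory with the discrete metric. Signatures are countable, except in Remark \ref{r-uncountable}. A \emph{tuple} is a finite or countable sequence. A \emph{predicate} is a continuous real function on a type space, that is, a uniform limit of (real-valued) formulas. It has no parameters other than those displayed. We work in big models, which are $\upsilon$-saturated and strongly $\upsilon$-homogeneous for some $\upsilon>2^{\aleph_0}$, and \emph{small} means of size less than $\upsilon$.

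\subsection{Imaginaries}

Consider the big model of any complete theory. If a predicate $\rho(x,x')$ is a pseudo-metric on tuples, then the associated metric space is an \emph{imaginary sort}, and its points $a/\rho$ are \emph{imaginaries}. They are \emph{finitary} if $x$ is finite. They are \emph{ordinary} if in addition the theory is first order and $\rho$ takes finitely many values. A tuple of imaginaries is again an imaginary. For a predicate $\varphi(x,y)$, put
$$\rho_\varphi(y,y')=\sup_x|\varphi(x,y)-\varphi(x,y')|.$$
We call $a/\rho_\varphi$ the \emph{code} of $\varphi(x,a)$. Each imaginary $a/\rho$ is the code of $\rho(x,a)$.

For a small set $E$ of imaginaries, $\dcl(E)$ is the class of imaginaries fixed by all automorphisms that fix $E$ pointwise, and $\acl(E)$ is the class of imaginaries with a small orbit under these automorphisms. Two objects on which the automorphism group acts are \emph{interdefinable} if they have the same stabilizer. For instance, a nonempty compact subset $O$ of an imaginary sort is interdefinable with the code of the distance to $O$.

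\begin{fact}\label{f-closure} ([BBHU], Sections 10 and 11; [Be1]; see [CH], Section 4.)
\begin{enumerate}
\item An orbit over $E$ is small if and only if it is compact.
\item $\dcl$ and $\acl$ are closure operators. An element of $\dcl(E)$ or $\acl(E)$ is already definable or algebraic, respectively, over a countable subset of $E$.
\item Every hyperimaginary is interdefinable with a family of imaginaries.
\end{enumerate}
\end{fact}

\subsection{The theory $T^R$}

From now on $T$ is a complete one-sorted theory whose big model $\cu M$ has at least two elements. We rescale the metric so that $\cu M$ has diameter $1$. The big model of $T^R$ is $\cu N$. It has a sort $\BK$ of random elements and a sort $\BB$ of events. When $T$ is continuous, $\BB$ consists of all $[0,1]$-valued random variables, and events are identified with their indicators. We write $\lb\varphi(\bo a)\rb$ for the random value of $\varphi$ at a tuple $\bo a$ of sort $\BK$, and $\BE[\varphi(\bo a)]$ for its expectation.

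\begin{fact}\label{f-types} ([BK]; [Be2], Theorem 3.32.)
For each tuple $\bo a$ of sort $\BK$ there is a unique Borel probability measure $\law(\bo a)$ on $S_x(T)$ such that $\BE[\varphi(\bo a)]=\int\varphi\,d\law(\bo a)$ for all predicates $\varphi(x)$ of $T$. The map $\tp(\bo a)\mapsto\law(\bo a)$ is a homeomorphism from $S_x(T^R)$ onto the space of all Borel probability measures on $S_x(T)$, with the weak topology.
\end{fact}

The case of infinite tuples follows from the finite case by taking inverse limits. The next fact is needed only in Section 4.

\begin{fact}\label{f-qe} ([BK], Theorem 2.9.)
If $T$ is first order, each formula of $T^R$ is equivalent to a quantifier-free formula.
\end{fact}

Every event has the form $\lb d(\bo a,\bo b)\rb$. To see this, take $\bo a,\bo b'$ at distance $1$, and let $\bo b$ agree with $\bo b'$ on the event and with $\bo a$ off it. By binary expansion, every $[0,1]$-valued random variable has the form $\sum_n2^{-n-1}\lb d(\bo a_n,\bo b_n)\rb$. Hence every imaginary of $T^R$ is interdefinable with one that is represented by a tuple of sort $\BK$.

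\subsection{Random Imaginaries}

Let $U$ be the imaginary sort of $T$ given by $\rho$. Its type space $S_U(T)$ is a compact metrizable quotient of $S_x(T)$. The predicate $\BE[\rho(x,x')]$ of $T^R$ is a pseudo-metric.

\begin{df}
A \emph{random imaginary} of sort $U$ is an imaginary of $T^R$ of the form $\bo u=\bo a/\BE[\rho]$. Its \emph{law} is the image of $\law(\bo a)$ in $S_U(T)$.
\end{df}

A tuple of random imaginaries is a random imaginary, so joint laws are defined. We use boldface for random imaginaries and lightface for their values. Thus a statement about $u,v$ holds \emph{almost surely} if it holds for the realizations in $\cu M$ of $\law(\bo u,\bo v)$-almost every type. In particular, $\bo u=\bo v$ if and only if $u=v$ almost surely.

If $\rho(x,x')=|\varphi(x)-\varphi(x')|$, then $\bo a/\BE[\rho]$ is just the random variable $\lb\varphi(\bo a)\rb$, and we call it a \emph{scalar}. Its values are definable without parameters in $\cu M$. It is interdefinable with the sequence of events $\lb\varphi(\bo a)>q\rb$ for rational $q$. Elements of sort $\BB$ are scalars.

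We use the following standard tools for compact metrizable spaces; see [Kec]. A measure lifts along any continuous surjection. Two measures with a common image have a relatively independent coupling on the fiber product, obtained by disintegration. An injective Borel map has a Borel image and a Borel inverse (Lusin--Souslin). A Borel subset of a product has a universally measurable section over its projection (Jankov--von Neumann); the same therefore holds for the restriction of a continuous map to a Borel set.

\begin{lemma}\label{l-extension}
Let $\bo u$ be a random imaginary of sort $U$.
\begin{enumerate}
\item If $\nu$ is a probability measure on $S_{UV}(T)$ whose image in $S_U(T)$ is $\law(\bo u)$, then $\nu=\law(\bo u,\bo v)$ for some $\bo v$.
\item If $\law(\bo u')=\law(\bo u)$, then $\bo u'=\sigma\bo u$ for some $\sigma\in\Aut(\cu N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bo a$ represent $\bo u$, and let $x,y$ be the tuples of variables underlying $U,V$. By homogeneity of $\cu M$, the natural map from $S_{xy}(T)$ to the fiber product of $S_x(T)$ and $S_{UV}(T)$ over $S_U(T)$ is onto. Couple $\law(\bo a)$ with $\nu$, and lift the coupling to $S_{xy}(T)$. By Fact \ref{f-types} and saturation, the lift is $\law(\bo a,\bo b)$ for some $\bo b$. Let $\bo v$ be the class of $\bo b$.

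(2) By (1), there is $\bo a'$ with $\law(\bo u',\bo a')=\law(\bo u,\bo a)$. Then $\bo a'$ represents $\bo u'$ and has the same type as $\bo a$. Take $\sigma$ with $\sigma\bo a=\bo a'$.
\end{proof}

\begin{df}
A \emph{Borel function} from $U$ to $V$ is a partial function $h$ in $\cu M$ whose graph is the set of realizations of a Borel subset of $S_{UV}(T)$. It is \emph{closed} if that subset is closed. We write $\bo v=h(\bo u)$ if $v=h(u)$ almost surely.
\end{df}

For such an $h$, the type of $u$ determines the type of $(u,h(u))$, and by Lusin--Souslin it does so in a Borel way. It follows that Borel functions are closed under composition. It also follows, by Lemma \ref{l-extension}, that $h(\bo u)$ exists whenever $u$ is almost surely in the domain of $h$. It is clearly unique, and $\sigma(h(\bo u))=h(\sigma\bo u)$ for all $\sigma\in\Aut(\cu N)$.

Call $\tp(u,v)$ \emph{functional} if $v\in\dcl(u)$ in $\cu M$. For $n\geq1$, let
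$$\Delta_n=\{\tp(u,v,v')\colon\tp(u,v)=\tp(u,v')\mbox{ and }d(v,v')\ge1/n\},$$
and let $Z_n$ be the image of $\Delta_n$ in $S_{UV}(T)$. These sets are compact, and the functional types are those outside $\bigcup_nZ_n$. A Borel set of functional types with pairwise distinct restrictions to $U$ defines a Borel function.

\section{Randomizations of Arbitrary Theories}

\subsection{Definability over Random Imaginaries}

We begin by extending the results of [AGK1] from random elements to random imaginaries. The mixing argument in the first step is adapted from Proposition 3.3.7 of that paper.

\begin{thm}\label{t-random}
For random imaginaries $\bo u,\bo v$, the following are equivalent:
\begin{enumerate}
\item $\bo v\in\acl(\bo u)$;
\item $\bo v\in\dcl(\bo u)$;
\item $\bo v=h(\bo u)$ for some Borel function $h$;
\item for each $\varepsilon>0$ there is a closed function $h$ such that $v=h(u)$ with probability greater than $1-\varepsilon$.
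\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu=\law(\bo u,\bo v)$.

$(1)\Rightarrow(2)$: Suppose $\bo v^0,\bo v^1$ are conjugates of $\bo v$ over $\bo u$ at distance $\delta>0$. Given $n$, average the measures $\law(\bo u,\bo v^{s_1},\ldots,\bo v^{s_n})$ over $s\in\{0,1\}^n$. By Lemma \ref{l-extension}, the average is the law of some $(\bo u,\bo v_1,\ldots,\bo v_n)$. Each $(\bo u,\bo v_i)$ has law $\nu$, so $\bo v_i$ is conjugate to $\bo v$ over $\bo u$. Also $d(\bo v_i,\bo v_j)=\delta/2$ for $i\ne j$. Since $n$ is arbitrary, the orbit of $\bo v$ over $\bo u$ is not compact.

$(2)\Rightarrow(3)$: By (2) and Lemma \ref{l-extension}, we have:
\begin{itemize}
\item[$(*)$] a measure on $S_{UVV}(T)$ whose two images in $S_{UV}(T)$ both equal $\nu$ is concentrated on $v=v'$.
\end{itemize}
Suppose $\nu(Z_n)>0$. Lift the restriction of $\nu$ to $Z_n$ to a measure on $\Delta_n$, and add the image of the rest of $\nu$ under $\tp(u,v)\mapsto\tp(u,v,v)$. The sum violates $(*)$. So $\nu$-almost every type is functional.

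Now disintegrate $\nu$ as $\int\nu_p\,d\law(\bo u)(p)$. The coupling $\int\nu_p\times\nu_p\,d\law(\bo u)(p)$ lifts to $S_{UVV}(T)$, because that space maps onto the fiber product. By $(*)$, the coupling is concentrated on the diagonal. So for all $p$ in a Borel set of measure one, $\nu_p$ is the point mass at an extension $s(p)$ of $p$, where $s$ is Borel. The functional types in the range of $s$ form a Borel set of $\nu$-measure one, which defines the required $h$.

$(3)\Rightarrow(4)$: Use the inner regularity of $\nu$.

$(4)\Rightarrow(2)$: If $\bo v'$ is conjugate to $\bo v$ over $\bo u$, then $v=v'$ with probability greater than $1-2\varepsilon$, for every $\varepsilon$. Finally, $(2)\Rightarrow(1)$ is trivial.
\end{proof}

\begin{rmk}
Suppose $T$ is first order, $\bo u$ is a nonempty tuple of sort $\BK$, and $\bo v$ is an element of sort $\BK$. By compactness, each closed function is then a restriction of a first order definable function, which we can make total by using a coordinate of $u$ as a default value. So (4) says that $\bo v$ is a limit of elements first order definable over $\bo u$. The equivalence of (2) and (4) is then Theorem 3.3.6 of [AGK1].
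\end{rmk}

\subsection{Functions on Compact Convex Sets}

In this subsection $K$ is a nonempty compact convex subset of a Hausdorff locally convex space, and $\Aff(K)$ is the Banach space of continuous affine real functions on $K$. By evaluation, we regard $K$ as a weak$^*$ compact subset of $\Aff(K)^*$. Then
\begin{equation}\label{e-ball}
K-K=\{\xi\in\Aff(K)^*\colon\xi(1)=0,\ \|\xi\|\le2\}.
\end{equation}
Indeed, such a $\xi$ extends by Hahn--Banach to a signed measure $t(m_1-m_2)$, where $0\le t\le1$ and $m_1,m_2$ are probability measures on $K$. Passing to barycenters gives $\xi\in t(K-K)\subseteq K-K$. The other inclusion is clear.

A function $F$ on $K$ \emph{factors through} $W\subseteq\Aff(K)$ if $F(p)=F(q)$ whenever $\ell(p)=\ell(q)$ for all $\ell\in W$. The next proposition attaches a canonical space of affine functions to an arbitrary continuous function. Its proof passes from a closed convex equivalence relation to affine functions, a step that is classical in substance (compare [Sw] and [La]).

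\begin{prop}\label{p-convex}
Let $F\colon K\to\mathbb R$ be continuous. Among the closed subspaces of $\Aff(K)$ that contain the constants and through which $F$ factors, there is a least one, $W_F$. It is separable.
\end{prop}

\begin{proof}
Write $p\sim q$ if
$$F(tp+(1-t)r)=F(tq+(1-t)r)\quad\mbox{for all }r\in K,\ t\in[0,1].$$
This is a closed equivalence relation, and $p\sim q$ implies $F(p)=F(q)$. A convex combination of $tp+(1-t)r$ with a further point has the form $t'p+(1-t')r'$, where $t',r'$ do not depend on $p$. Therefore
\begin{equation}\label{e-mix}
p\sim q\quad\mbox{implies}\quad tp+(1-t)r\sim tq+(1-t)r.
\end{equation}
Applying this twice shows that $\sim$ is a convex subset of $K\times K$.

We claim that if $p\sim q$, $p',q'\in K$, and $q'-p'=\lambda(q-p)$ with $\lambda>0$, then $p'\sim q'$. Fix $\varepsilon\in(0,1)$ and an integer $m\geq\lambda/\varepsilon$. Put $\eta=(1-\varepsilon)\lambda/m<\varepsilon$, and
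$$z_j=\varepsilon p+(1-\varepsilon)\bigl(p'+\tfrac jm(q'-p')\bigr)\qquad(0\le j\le m).$$
Since $\eta<\varepsilon$, we can write $z_j=\eta p+(1-\eta)r_j$ with $r_j\in K$. For $j<m$ we have $z_{j+1}=z_j+\eta(q-p)=\eta q+(1-\eta)r_j$, so $z_j\sim z_{j+1}$ by (\ref{e-mix}). Hence $z_0\sim z_m$. Letting $\varepsilon\to0$ proves the claim.

The set $D=\{q-p\colon p\sim q\}$ is weak$^*$ compact, convex, and symmetric. So $N=\bigcup_{\lambda>0}\lambda D$ is a linear subspace of $\Aff(K)^*$. By the claim and (\ref{e-ball}), the intersection of $N$ with the closed ball of radius $2$ is $D$. By the Krein--\v{S}mulian theorem, $N$ is weak$^*$ closed. Let $W_F$ be the set of $\ell\in\Aff(K)$ annihilated by $N$. This is a closed subspace containing the constants, and its annihilator is $N$. If $p,q$ agree on $W_F$, then $q-p\in N$, so $p\sim q$ by the claim. Thus $F$ factors through $W_F$.

Suppose $F$ factors through a closed subspace $W$ containing the constants, and $\ell\notin W$. By Hahn--Banach and (\ref{e-ball}), there are $p,q\in K$ that agree on $W$ but not on $\ell$. Then $tp+(1-t)r$ and $tq+(1-t)r$ also agree on $W$, so $p\sim q$, and $\ell\notin W_F$. This proves $W_F\subseteq W$.

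By Stone--Weierstrass, $F$ is a uniform limit of polynomials in elements of $\Aff(K)$. So $F$ factors through a separable subspace, and $W_F$ is separable.
\end{proof}

\subsection{Affine Predicates}

Fix a tuple $x$ of variables of sort $\BK$, and let $K=S_x(\cu N)$ be the space of types over the big model. The continuous functions on $K$ are the predicates in $x$ with parameters. Let $A_0$ be the linear space of those of the form $\BE[\psi(x,\bo a)]$, where $\psi$ is a predicate of $T$.

\begin{lemma}\label{l-K}
The map $p\mapsto(\ell(p))_{\ell\in A_0}$ identifies $K$ with a compact convex subset of $\mathbb R^{A_0}$. Automorphisms of $\cu N$ act on $K$ by affine homeomorphisms, and $A_0$ is dense in $\Aff(K)$.
\end{lemma}

\begin{proof}
The map is continuous, and it is injective by Fact \ref{f-types}. Let $p,q\in K$ and $t\in[0,1]$. For each tuple $\bo a$, the types $p,q$ determine measures on $S_{xy}(T)$ whose $y$-marginal is $\law(\bo a)$. Their convex combination has the same marginal, so it is realized over $\bo a$ by Lemma \ref{l-extension}. By compactness, $tp+(1-t)q\in K$.

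Automorphisms permute the coordinates $\ell\in A_0$, so they act affinely. Since $A_0$ contains the constants and separates points, (\ref{e-ball}) shows that no nonzero functional on $\Aff(K)$ vanishes on $A_0$. So $A_0$ is dense.
\end{proof}

Call a predicate $\psi(x,y)$ of $T$ \emph{normalized} if $\inf_x\psi(x,y)$ is identically $0$.

\begin{lemma}\label{l-norm}
Let $\ell=\BE[\psi(x,\bo a)]$ and $\ell'=\BE[\psi'(x,\bo a')]$.
\begin{enumerate}
\item $\min\ell=\BE[\inf_x\psi(x,\bo a)]$ and $\max\ell=\BE[\sup_x\psi(x,\bo a)]$.
\item If $\psi,\psi'$ are normalized, then
$$\|\ell-\ell'\|\le\BE\bigl[\sup_x|\psi(x,\bo a)-\psi'(x,\bo a')|\bigr]\le2\|\ell-\ell'\|.$$
\item $\ell$ is interdefinable with the random imaginary $\bo a/\BE[\rho_{\psi_0}]$, where $\psi_0=\psi-\inf_x\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\ell\geq\BE[\inf_x\psi(x,\bo a)]$. The closed subset of $S_{xy}(T)$ on which $\psi$ attains its infimum over $x$ projects onto $S_y(T)$. Lifting $\law(\bo a)$ to this set and applying Lemma \ref{l-extension} gives a point where equality holds. The maximum is similar.

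(2) The first inequality is clear. For any $a,a'$, the function $g(x)=\psi(x,a)-\psi'(x,a')$ satisfies $\inf g\le0\le\sup g$, so $\sup|g|\le\sup g-\inf g$. By (1), the expectation of $\sup g-\inf g$ is $\max(\ell-\ell')-\min(\ell-\ell')\le2\|\ell-\ell'\|$.

(3) By (1), $\ell$ differs from $\BE[\psi_0(x,\bo a)]$ by a real constant, so they are interdefinable. Apply (2) with $\psi_0$ for both predicates and $\bo a'=\sigma\bo a$.
\end{proof}

We now extend (3) to all of $\Aff(K)$. The difficulty is that a limit in $\Aff(K)$ is only a limit in mean, so its pointwise values need not lie in a single imaginary sort of $T$.

\begin{prop}\label{p-affine}
Every $\ell\in\Aff(K)$ is interdefinable with a random imaginary.
\end{prop}

\begin{proof}
We may assume $\min\ell=0$. By Lemmas \ref{l-K} and \ref{l-norm} (1), there are normalized predicates $\psi_n(x,y)$ and a single tuple $\bo a$ such that $\ell_n=\BE[\psi_n(x,\bo a)]$ satisfies $\|\ell-\ell_n\|\le4^{-n}$. Put
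$$\delta_n(y)=\sup_x|\psi_{n+1}(x,y)-\psi_n(x,y)|.$$
By Lemma \ref{l-norm} (2), $\BE[\delta_n(\bo a)]\le3\cdot4^{-n}$. Let $Y_k$ be the type-definable set of tuples $a$ in $\cu M$ such that $\delta_n(a)\le2^{-n}$ for all $n\geq k$, and let $Y=\bigcup_kY_k$. By Markov's inequality and Borel--Cantelli, $a\in Y$ almost surely. For $a\in Y$, the functions $\psi_n(\cdot,a)$ converge uniformly on $\cu M$ to a function $f_a$.

Let $\sigma\in\Aut(\cu N)$ and $\bo a'=\sigma\bo a$. By Lemma \ref{l-norm} (2),
$$\|\ell_n-\sigma\ell_n\|\le\BE[\rho_{\psi_n}(\bo a,\bo a')]\le2\|\ell_n-\sigma\ell_n\|.$$
For $a,a'\in Y$, the number $\rho_{\psi_n}(a,a')$ differs from $\|f_a-f_{a'}\|$ by at most $\sum_{m\geq n}(\delta_m(a)+\delta_m(a'))$, and the expectation of this sum tends to $0$. Passing to the limit, we obtain
\begin{equation}\label{e-fix}
\sigma\ell=\ell\quad\mbox{if and only if}\quad f_a=f_{a'}\mbox{ almost surely.}
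\end{equation}

Let $[t]_n$ be the point of $[-2^{-n},2^{-n}]$ nearest to $t$. Then
$$\theta_k=\psi_k+\sum_{n\geq k}[\psi_{n+1}-\psi_n]_n$$
is a predicate of $T$, and $\theta_k(\cdot,a)=f_a$ for $a\in Y_k$. Let $U_k$ be the sort of codes for the predicate $d(z,z')\theta_k(x,y)$ with parameters $y,z,z'$. We regard its elements as functions of $x$. It contains the zero function, and it contains $f_a$ for each $a\in Y_k$. Define $g_k\colon Y\to U_k$ by
$$g_k(a)=\begin{cases}f_a&\mbox{if }f_a\in U_k,\\0&\mbox{otherwise.}\end{cases}$$
The set of pairs $(a,u)\in Y\times U_k$ with $u=f_a$ is the union over $j$ of the sets defined by the closed conditions $a\in Y_j$ and $\sup_x|u(x)-\theta_j(x,a)|=0$. So this set and its projection to $Y$ correspond to $\sigma$-compact sets of types. Hence $g_k$ is a Borel function.

For $a,a'\in Y$, we have $f_a=f_{a'}$ if and only if $g_k(a)=g_k(a')$ for all $k$. The forward direction holds because $g_k(a)$ depends only on $f_a$. For the converse, take $k$ with $a,a'\in Y_k$. By (\ref{e-fix}), $\ell$ is interdefinable with the random imaginary $(g_k(\bo a))_{k\in\BN}$.
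\end{proof}

\subsection{Definability in Arbitrary Imaginary Sorts}

\begin{df}
A \emph{core} of an imaginary $e$ of $T^R$ is a random imaginary $\bo u$ such that $e\in\dcl(\bo u)$ and $\bo u\in\acl(e)$. We write $O(\bo u/e)$ for the orbit of $\bo u$ over $e$. This is a compact set of cores of $e$.
\end{df}

\begin{thm}\label{t-core}
Every imaginary $e$ of $T^R$ has a core. If $\bo u$ is any core of $e$, then $e$ is interdefinable with the set $O(\bo u/e)$, and $\acl(e)=\dcl(\bo u)$. In particular, any two cores of $e$ are interdefinable.
\end{thm}

\begin{proof}
We may take $e$ to be the code of a predicate $F$ with parameters, in variables $x$ of sort $\BK$. View $F$ as a continuous function on $K=S_x(\cu N)$. Let $(\ell_n)$ be a finite or countable sequence that spans a dense subspace of $W_F$. By Proposition \ref{p-affine}, each $\ell_n$ is interdefinable with a random imaginary $\bo u_n$. Let $\bo u=(\bo u_n)$.

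An automorphism that fixes $e$ acts affinely on $K$ and fixes $F$, so it preserves the least subspace $W_F$. Since $W_F$ is separable, $(\ell_n)$ has at most $2^{\aleph_0}$ conjugates over $e$. Hence $\bo u\in\acl(e)$. If $\sigma$ fixes $\bo u$, then it fixes $W_F$ pointwise. So for every $p\in K$, the points $p$ and $\sigma p$ agree on $W_F$, and $F(\sigma p)=F(p)$. Hence $e\in\dcl(\bo u)$, and $\bo u$ is a core.

Now let $\bo u$ be any core, and $O=O(\bo u/e)$. We note that
\begin{equation}\label{e-orbit}
\sigma e=e\quad\mbox{if and only if}\quad\sigma\bo u\in O.
\end{equation}
Indeed, if $\sigma\bo u=\tau\bo u$ and $\tau$ fixes $e$, then $\tau^{-1}\sigma$ fixes $\bo u$, and hence fixes $e$. It follows that $e$ is interdefinable with $O$.

Clearly $\dcl(\bo u)\subseteq\acl(e)$. Suppose $e'\in\acl(e)$, and let $\bo v$ be a core of $e'$. Then $\bo v\in\acl(e)\subseteq\acl(\bo u)$. By Theorem \ref{t-random}, $\bo v\in\dcl(\bo u)$, so $e'\in\dcl(\bo u)$.
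\end{proof}

\begin{cor}
If $E$ is a small set of imaginaries of $T^R$, and $C$ consists of a core for each element of $E$, then $\acl(E)=\dcl(C)$.
\end{cor}

\begin{proof}
A tuple of cores is a core of the corresponding tuple from $E$. Apply Theorem \ref{t-core} and Fact \ref{f-closure} (2).
\end{proof}

We can now characterize definability. By Fact \ref{f-closure}, definability or algebraicity over a small set of imaginaries or hyperimaginaries reduces to the same property over a countable tuple of imaginaries. So it is enough to consider a single parameter.

\begin{thm}\label{t-dcl}
Let $e,e'$ be imaginaries of $T^R$ with cores $\bo u,\bo v$.
\begin{enumerate}
\item $e'\in\acl(e)$ if and only if $\bo v=h(\bo u)$ for some Borel function $h$.
\item $e'\in\dcl(e)$ if and only if some Borel function maps $O(\bo u/e)$ into $O(\bo v/e')$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $e'\in\acl(e)$ if and only if $\bo v\in\acl(e)=\dcl(\bo u)$. Apply Theorem \ref{t-random}.

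(2) $(\Rightarrow)$: Take $h$ as in (1). If $\sigma$ fixes $e$, then it fixes $e'$, so $h(\sigma\bo u)=\sigma\bo v\in O(\bo v/e')$.

$(\Leftarrow)$: Let $h$ be such a function. Then $\bo v_0=h(\bo u)$ is a core of $e'$ with the same orbit as $\bo v$. If $\sigma$ fixes $e$, then $\sigma\bo v_0=h(\sigma\bo u)$ belongs to this orbit, so $\sigma$ fixes $e'$ by (\ref{e-orbit}).
\end{proof}

For a random imaginary $\bo u$, consider the Borel functions $h$ such that $h(\bo u)$ has the same law as $\bo u$, and $h'(h(\bo u))=\bo u$ for some Borel $h'$. Identify two of them when they agree at $\bo u$. They form a group $G(\bo u)$ under composition, which we give the metric $d(h_1(\bo u),h_2(\bo u))$. This metric group depends only on $T$ and $\law(\bo u)$.

\begin{cor}\label{c-galois}
The map $e\mapsto H_e=\{h\in G(\bo u)\colon h(\bo u)\in O(\bo u/e)\}$ is a bijection from the imaginaries with core $\bo u$, up to interdefinability, onto the compact subgroups of $G(\bo u)$.
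\end{cor}

\begin{proof}
Each element of $O(\bo u/e)$ is a core of $e$, so it is interdefinable with $\bo u$. By Theorem \ref{t-random}, it is $h(\bo u)$ for some $h\in G(\bo u)$. Thus $H_e$ is isometric to $O(\bo u/e)$, and determines $e$ up to interdefinability. If $h(\bo u)=\sigma\bo u$ and $h'(\bo u)=\tau\bo u$, then $h'(h(\bo u))=\sigma\tau\bo u$ and $h^{-1}(\bo u)=\sigma^{-1}\bo u$. So $H_e$ is a subgroup.

Conversely, let $H$ be a compact subgroup, and let $e$ code the compact set $O=\{h(\bo u)\colon h\in H\}$. Since $O\subseteq\dcl(\bo u)$, we have $e\in\dcl(\bo u)$. Each $h(\bo u)\in O$ equals $\sigma\bo u$ for some $\sigma$, by Lemma \ref{l-extension}, and then $\sigma O=\{h'(h(\bo u))\colon h'\in H\}=O$. On the other hand, $\sigma O=O$ implies $\sigma\bo u\in O$. So $O$ is the orbit of $\bo u$ over $e$. Hence $\bo u$ is a core of $e$ and $H_e=H$.
\end{proof}

\begin{ex}\label{x-pair}
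The compact sets cannot be dispensed with, for any $T$. Let $\sa E$ be an event of probability $1/2$, and let $e$ be the code of the formula $\min(d(X,\sa E),d(X,\neg\sa E))$. Then $\sa E\in\acl(e)\setminus\dcl(e)$. By Theorem \ref{t-random}, $e$ is not interdefinable with any random imaginary.

More generally, every compact metrizable group occurs as some $H_e$. Embed the group topologically in $[0,1]^\BN$, let $\bo u$ be a sequence of scalars distributed according to Haar measure, and take the group of left translations.
\end{ex}

\begin{rmk}\label{r-uncountable}
Cores exist for signatures of any cardinality. A given imaginary of $T^R$ is an imaginary of $T_0^R$ for some reduct $T_0$ of $T$ to a countable signature. A core for $T_0^R$ remains a core for $T^R$, since definability and algebraicity persist in expansions.
\end{rmk}

\section{A Special Case: Cores in the Home Sorts}

\subsection{Weak Elimination of Imaginaries}

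An imaginary $e$ of $T^R$ is \emph{weakly coded} if there is a tuple $\bo b$ from the sorts $\BK,\BB$ such that $e\in\dcl(\bo b)$ and $\bo b\in\acl(e)$. Thus $T^R$ has \emph{weak elimination of imaginaries} if all of its imaginaries are weakly coded. We call an imaginary of $T$ \emph{coded} if it is interdefinable with a \emph{nonempty} tuple of elements of $\cu M$. Note that an imaginary in $\dcl(\emptyset)$ is coded if and only if $\cu M$ has an element definable without parameters.

\begin{prop}\label{p-coded}
An imaginary $e$ of $T^R$ with core $\bo u$ is weakly coded if and only if either $u\in\dcl(\emptyset)$ almost surely, or $u$ is almost surely coded.
\end{prop}

\begin{proof}
$(\Rightarrow)$: Let $e$ be weakly coded by $(\bo b,\bo r)$, with $\bo b$ of sort $\BK$ and $\bo r$ of sort $\BB$. This tuple is a core of $e$, so it is interdefinable with $\bo u$. By Theorem \ref{t-random}, $u$ is almost surely interdefinable with $(b,r)$, and hence with $b$. The two alternatives correspond to $\bo b$ being empty or nonempty.

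$(\Leftarrow)$: In the second case, consider the types $\tp(u,b)$ where $b$ is an infinite sequence in $\cu M$ interdefinable with $u$. These are the types that are functional in both directions, so they form a Borel set. Its projection has $\law(\bo u)$-measure one. Take a universally measurable section, and discard a null set to make it Borel. This gives a Borel function $h$ such that $h(u)$ is almost surely interdefinable with $u$. Put $\bo b=h(\bo u)$. In the first case, let $\bo b$ be empty.

Let $\bo r$ be the sequence of scalars $\lb\varphi_n(\bo u)\rb$, where the predicates $\varphi_n$ separate the points of $S_U(T)$. Then $(\bo b,\bo r)\in\dcl(\bo u)$. Suppose $\sigma$ fixes $(\bo b,\bo r)$, and let $\bo u'=\sigma\bo u$. Almost surely $\tp(u')=\tp(u)$, and in the second case $h(u')=b=h(u)$. So in both cases $\tp(u',b)=\tp(u,b)$ almost surely. Since $u\in\dcl(b)$ almost surely, $\bo u'=\bo u$. Thus $\bo u$ is interdefinable with $(\bo b,\bo r)$, and the scalars can be replaced by events.
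\end{proof}

\begin{thm}\label{t-wei}
\noindent\begin{enumerate}
\item Every imaginary of $T^R$ is weakly coded if and only if every imaginary of $T$ is coded.
\item Every finitary imaginary of $T^R$ is weakly coded if and only if every finitary imaginary of $T$ is coded.
\item Let $T$ be first order. The code of every formula of $T^R$ with parameters is weakly coded if and only if every ordinary imaginary of $T$ is coded.
\end{enumerate}
\end{thm}

\begin{proof}
$(\Rightarrow)$: We treat the three parts together. A random imaginary is its own core. It is finitary if its sort is finitary, and it is the code of a formula if its sort is ordinary.

Suppose $u$ is an imaginary of $T$ of the relevant kind that is not coded. If $u\notin\dcl(\emptyset)$, take $\bo u$ whose law is the point mass at $\tp(u)$. It is not weakly coded, by Proposition \ref{p-coded}.

If $u\in\dcl(\emptyset)$, then $\cu M$ has no definable element. Consider the sort of codes for $d(z,z')d(x,y)$ with parameters $y,z,z'$. It is finitary, and it is ordinary when $T$ is first order. It contains the zero function, which is not coded, and a function $d(\cdot,a)$, which is not in $\dcl(\emptyset)$. Take a random imaginary whose law gives mass $1/2$ to the type of each. It is not weakly coded, by Proposition \ref{p-coded}.

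$(\Leftarrow)$: Part (1) follows from Theorem \ref{t-core} and Proposition \ref{p-coded}.

For (2), let $e$ be finitary with core $\bo u$. Then $\bo u\in\acl(\bo a,\bo r)$ for finite tuples $\bo a$ of sort $\BK$ and $\bo r$ of sort $\BB$. By Theorem \ref{t-random}, $u\in\dcl(a)$ almost surely. When $u\in\dcl(a)$, the distance to $u$ is a predicate invariant over $a$, so it has the form $\varphi(x,a)$. Then $u$ is interdefinable with the finitary imaginary $a/\rho_\varphi$, so it is coded. Apply Proposition \ref{p-coded}.

For (3), let $e$ be the code of a formula $F$ with parameters. Replacing variables and parameters of sort $\BB$ by terms $\lb z\ne z'\rb$, we may assume they all have sort $\BK$. By Fact \ref{f-qe}, $F$ is a continuous function of finitely many probabilities $\BE[\varphi_i(x,\bo a)]$, where the $\varphi_i$ are $\{0,1\}$-valued first order formulas. By minimality, $W_F$ lies in the span of these functions and the constants. So $W_F$ has a finite basis of functions $\BE[\psi_j(x,\bo a)]$, where each $\psi_j$ takes finitely many values. By Lemma \ref{l-norm} (3) and the proof of Theorem \ref{t-core}, $e$ has a core whose values are finite tuples of ordinary imaginaries. Apply Proposition \ref{p-coded}.
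\end{proof}

For first order $T$, elimination of imaginaries means that each ordinary imaginary is interdefinable with a finite tuple from $\cu M$. Elimination of hyperimaginaries means that each hyperimaginary is interdefinable with a family of ordinary imaginaries.

\begin{cor}\label{c-wei}
Let $T$ be first order. Then $T^R$ has weak elimination of imaginaries if and only if $T$ has an element definable without parameters and eliminates both imaginaries and hyperimaginaries.
\end{cor}

\begin{proof}
Every imaginary of $T$ is a hyperimaginary. Together with Fact \ref{f-closure} (2) and (3), this shows that the condition on $T$ holds exactly when every imaginary of $T$ is coded. Apply Theorem \ref{t-wei} (1).
\end{proof}

Stable first order theories eliminate hyperimaginaries [PP]. So the randomizations of algebraically closed fields, and of differentially closed fields of characteristic $0$, have weak elimination of imaginaries.

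\subsection{The Theories $\RCF^R$ and $\DLO^R$}

We finish by showing that the three conditions in Theorem \ref{t-wei} are distinct, even for o-minimal theories that eliminate imaginaries.

\begin{ex}\label{x-rcf}
Let $T=\RCF$, the theory of real closed fields. Ordinary imaginaries are coded, so in $\RCF^R$ the code of every formula is weakly coded. Let $\rho(x,x')$ be the standard part of $\min(1,|x-x'|)$. This is a predicate and a pseudo-metric. Let $u=a/\rho$, where $a$ is positive and infinite. Since $a+1$ has the same type as $a$, we have $u\notin\dcl(\emptyset)$.

Any element $b$ of $\cu M$ in $\dcl(u)$ equals $g(a)$ for a function $g$ definable without parameters. For a nonzero infinitesimal $\varepsilon$, an automorphism sending $a$ to $a+\varepsilon$ fixes $u$, so $g(a+\varepsilon)=g(a)$. By o-minimality, $g$ is eventually constant, so $b\in\dcl(\emptyset)$. Thus $u$ is not coded, and $\RCF^R$ has a finitary imaginary that is not weakly coded.
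\end{ex}

\begin{ex}
The theory $\DLO$ of dense linear order without endpoints has no definable element. So $\DLO^R$ has a formula whose code is not weakly coded.

Now let $T$ be $\DLO$ with a constant $0$. This theory eliminates imaginaries. It is $\aleph_0$-categorical, so all its finitary imaginaries are ordinary. Hence every finitary imaginary of $T^R$ is weakly coded.

However, $T^R$ does not have weak elimination of imaginaries. We use a version of an example of Adler [Ad]. Take a strictly increasing family $(a_q)$ indexed by the rationals in $(0,1)$, and let $u$ be the code of the predicate
$$f(x)=\sup(\{0\}\cup\{q\colon a_q<x\}).$$
Clearly $u\notin\dcl(\emptyset)$. By saturation, each $b\ne0$ lies in an open interval that omits $0$ and on which $f$ is constant. Some automorphism supported on that interval moves $b$, and it fixes $u$. So $0$ is the only element of $\cu M$ in $\dcl(u)$, and $u$ is not coded.
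\end{ex}

This settles Question 8.2.4 of [AGK2]. By Example \ref{x-pair}, no randomization eliminates finitary imaginaries. By Example \ref{x-rcf}, elimination of imaginaries in $T$ does not even give weak elimination of finitary imaginaries in $T^R$. By Theorem \ref{t-wei} (3), it does give weak elimination for codes of formulas, precisely when $T$ has a definable element.

\section*{References}

[Ad] Hans Adler. Strict Orders Prohibit Elimination of Hyperimaginaries. Preprint, 2007.

[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. arXiv:1304.7797.

[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in Randomizations. arXiv:1610.09270.

[Be1] Ita\"{\i} Ben Yaacov. Uncountable Dense Categoricity in Cats. Journal of Symbolic Logic 70 (2005), 829--860.

[Be2] Ita\"{\i} Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957--1012.

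[BBHU] Ita\"{\i} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Society Lecture Note Series 350 (2008), 315--427.

[BH] Alexander Berenstein and C. Ward Henson. Model Theory of Probability Spaces. arXiv:2302.01519.

[BI] Ita\"{\i} Ben Yaacov and Tom\'as Ibarluc\'{\i}a. Stability in Affine Logic. arXiv:2503.10506.

[BIT] Ita\"{\i} Ben Yaacov, Tom\'as Ibarluc\'{\i}a, and Todor Tsankov. Extremal Models and Direct Integrals in Affine Logic. arXiv:2407.13344.

[BK] Ita\"{\i} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197--223.

[BU] Ita\"{\i} Ben Yaacov and Alexander Usvyatsov. Continuous First Order Logic and Local Stability. Trans. Amer. Math. Soc. 362 (2010), 5213--5259.

[CH] Gabriel Conant and James Hanson. Separation for Isometric Group Actions and Hyperimaginary Independence. arXiv:2110.07763.

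[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124--158.

[Kec] Alexander S. Kechris. Classical Descriptive Set Theory. Springer, 1995.

[La] Jimmie D. Lawson. Embeddings of Compact Convex Sets and Locally Compact Cones. Pacific J. Math. 66 (1976), 443--453.

[PP] Anand Pillay and Bruno Poizat. Pas d'imaginaires dans l'infini! Journal of Symbolic Logic 52 (1987), 400--403.

[Sw] Tadeusz \'Swirszcz. Monadic Functors and Convexity. Bull. Acad. Polon. Sci. 22 (1974), 39--42.

\end{document}
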